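\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Transverse vortex ratchet driven by random pinning:\ Analytical solution and current reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the transverse velocity of a vortex, or of a rigid column of vortices, driven across an array of triangular wells in a randomly pinned film at zero temperature. The result is asymptotically exact for triangles much larger than their edges and the defects, and involves no expansion in the pinning forces. The same formula solves the clean film at finite temperature. For weak disorder a single vortex drifts from tip to base at a speed independent of the depth of the wells. A column that is locked in a clean film is released by weak disorder, and moves at a speed independent of the disorder strength. Thermal noise always gives a current from tip to base, whereas random pinning can reverse it.
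\end{abstract}
\pacs{05.40.-a, 05.60.Cd, 74.25.Wx}

\maketitle

\section{Introduction}

An asymmetric substrate can turn an unbiased drive into directed motion \cite{reimann}, and vortices in patterned superconductors are a convenient system in which to observe it \cite{villegas}. In two dimensions the motion can be perpendicular to the drive. This transverse ratchet was proposed for sorting diffusing molecules \cite{sieve}. Olson Reichhardt and Reichhardt \cite{reichhardt} found it in simulations of vortices in triangular traps, Savel'ev \emph{et al.} \cite{savelev} examined the roles of inertia, interaction and temperature, and Gonzalez \emph{et al.} \cite{gonzalez} measured it in Nb films.

Two works connect the effect with quenched disorder. Kolton \cite{kolton} showed numerically that random pinning produces a transverse current even at zero temperature. He described it by a phenomenological flashing ratchet with an effective temperature, assuming transverse forces small compared with the drive. Dinis \emph{et al.} \cite{dinis} reproduced by simulation the sign and order of magnitude measured in Nb films on Ni triangles. They found that the signal of an ordered vortex lattice disappears when the intrinsic pinning is removed. Neither work gives a formula for the current or a criterion for its sign.

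Here we derive both from the Langevin equation, in the limit of large triangles. The forces from the triangles and the defects may be comparable with the drive. We show that the sides of the triangles act as a steady transverse drift and the bases as a partly open valve of the opposite orientation. The current is set by the competition between the two.

Several tools are borrowed. Deflection at an oblique edge is the basis of vector chromatography \cite{bernate}. Regeneration points come from the theory of random walks in random environments \cite{sznitman}. Hairer and Manson \cite{hairer} showed that a thin interface can give rise to skew Brownian motion, whose time-dependent version was studied by Weinryb and by \'Etor\'e and Martinez \cite{etore}. The final quadrature is that of Stratonovich for a tilted periodic potential (see \cite{reimann}).

\section{Model and method}

The position $\mathbf r=(x,y)$ of the vortex obeys
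\begin{equation}
\eta\dot{\mathbf r}=F\mathbf e_x-\nabla V_{tp}(\mathbf r)-\nabla V_{ip}(\mathbf r)+\mathbf\Gamma(t),
\label{langevin}
\end{equation}
where $F$ is constant and the components of $\mathbf\Gamma$ are independent white noises of intensity $2\eta T$ (we set $k_B=1$).

The potential $V_{tp}$ is a sum of identical wells on a rectangular lattice of periods $a$ and $b$. Each well is an isosceles triangle pointing along $+y$, with base $\phi a$ ($0<\phi<1$), height $h$ and base angle $\alpha$, so that $\cot\alpha=\phi a/2h$. Near an edge the well equals $u(s)$, where $s$ is the signed distance into the triangle. The profile $u$ is $C^2$ and falls monotonically from $0$ for $s\le-w$ to $-U$ for $s\ge w$. The inward force is $f=-u'\ge0$. Corners are rounded symmetrically within a distance of order $w$. We take $a$, $b$ and $h$ proportional to a scale $L$ and let $L\to\infty$ with everything else fixed.

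The intrinsic potential $V_{ip}$ is a sum of identical, circular $C^2$ wells of radius $r_d$, centred at Poisson points of density $\rho$. A well is omitted if more than a fixed number of other points lie within $2r_d$ of its centre. This cap excludes arbitrarily strong clusters and keeps the first two derivatives of $V_{ip}$ bounded. The force at $\mathbf r$ depends only on the points within $R=3r_d$ of it.

Let $f_{tp}$ and $f_{ip}$ be bounds on $|\nabla V_{tp}|$ and $|\nabla V_{ip}|$, independent of $L$. We assume that the drive carries the vortex through the sides,
\begin{equation}
F\sin\alpha>f_{tp}+f_{ip}.
\label{flow}
\end{equation}
We denote by $v_0$ and $D$ the longitudinal velocity and transverse diffusion coefficient in the film \emph{without} triangles, and put $\kappa=D/v_0$. Two cases are treated together:
\begin{itemize}
\item[(Q)] Quenched disorder: $T=0$, $f_{ip}<\max f$ and $D>0$.
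\item[(T)] Thermal noise: $T>0$ and $V_{ip}=0$.
\end{itemize}

Interactions are included in the rigid limit. Consider $N$ vortices bound in a column along $y$ with spacing $b/N$. The internal forces cancel, and the centre obeys (\ref{langevin}) with $U$, $b$ and $T$ divided by $N$. In case (Q), for large $L$, no two of the vortices come within range of the same Poisson point. Hence $V_{ip}$ is replaced by the mean of $N$ independent copies. To cover this case we allow such a mean, and we allow $h>b$, so that wells may overlap. The conditions above then refer to the equation for the centre.

Our method is to cut the trajectory into steps that form a Markov chain $\mathbf r_j=(X_j,Y_j)$. In case (T) a step lasts one unit of time.

In case (Q), $x$ increases and the slope of the trajectory is bounded by some $s_0$. Call $(x,y)$ \emph{clear} if the box $|x'-x|\le R$, $|y'-y|\le2R(1+s_0)$ contains no Poisson point (in any copy). The future of a clear point depends only on Poisson points with $x'>x+R$, and these are independent of its past. From $\mathbf r_j$ we test the trajectory at the abscissas $X_j+\upsilon_j+2Rk$, $k=1,2,\ldots$, where the $\upsilon_j$ are independent and uniform on $[0,R]$. The first clear point found is $\mathbf r_{j+1}$. Each test box lies in an unexplored strip, within a bounded region fixed by the previous position. Each test therefore succeeds with conditional probability bounded below.

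The same construction applies to three reference landscapes: no triangles (the \emph{free} chain), one infinite oblique side, and one infinite base. Below, $c$ and $C$ are positive constants independent of $L$. The \emph{drift} of a function is its mean increment in one step. In both cases the chains have four properties.
\begin{itemize}
\item[(A1)] The size and duration of a step have uniform exponential tails.
\item[(A2)] If two landscapes agree within a distance $d$ of the starting point, their steps coincide with probability $1-O(e^{-cd})$. The drifts of a Lipschitz function then differ by $O(e^{-cd})$.
\item[(A3)] Free steps are independent and identically distributed, with zero mean along $y$ by reflection symmetry. If $m$ is their mean length along $x$, $\tau$ their mean duration and $\sigma^2$ their variance along $y$, then $v_0=m/\tau$ and $\kappa=\sigma^2/2m$.
\item[(A4)] Let $\mathbf n$ be $\mathbf e_x$ or the downstream normal to a side. Advancing a distance $d$ along $\mathbf n$ takes $O(d)$ steps, with an exponential tail. The mean number of steps spent upstream of the starting point is bounded. For a line normal to $\mathbf n$, all moments of $\sum_je^{-c\,{\rm dist}(\mathbf r_j,{\rm line})}$ are bounded.
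\end{itemize}
To obtain (A4), note that (\ref{flow}) makes the drift of $\mathbf n\cdot\mathbf r$ at least $c$. By (A1), $\exp(\gamma'j-\gamma\,\mathbf n\cdot\mathbf r_j)$ is then a supermartingale for suitable small $\gamma,\gamma'>0$. This gives the first two claims and bounds the mean number of visits to any strip of unit width, from any start. The Markov property then bounds the higher moments.

\section{Analytical solution}

Let $-\delta$ be the mean displacement along $y$ caused by crossing one left side and one right side, and define
\begin{equation}
P=\frac{\delta h}{\kappa a},\qquad J=\ln\frac{1+\phi\beta}{1-\phi\beta},
\label{PJ}
\end{equation}
with $\beta=1$ in case (Q) and $\beta=\tanh(U/2T)$ in case (T). Let $\chi(y)$ be the number of triangles cut by the horizontal line at height $y$ in one period $a$. Let $\Phi(y)$ have slope $P\chi(y)/h$ between the base lines $y\in b\mathbb Z$ and drop by $J$ on crossing each of them upwards. Thus $\Phi(y+b)-\Phi(y)=P-J$.

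Our main result is the following. \emph{In cases (Q) and (T), with probability one, every limit point $v_y$ of $y(t)/t$ as $t\to\infty$ satisfies}
\begin{equation}
v_y=-\frac{Db}{I}\left(1-e^{J-P}\right)+o(1/L),\qquad
I=\int_0^b\!dy\int_y^{y+b}\!dy'\,e^{\Phi(y)-\Phi(y')}.
\label{main}
\end{equation}
The first term is proportional to $1/L$. The current runs from tip to base if $P>J$, and from base to tip if $P<J$. When the rows are separated by channels of width $g=b-h\ge0$, integration gives
\begin{eqnarray}
I&=&\frac{g^2}{2}\left(1+e^{J-P}\right)+\frac{gh}{P}\left(1+e^J\right)\left(1-e^{-P}\right)\nonumber\\
&&+\frac{h^2}{P^2}\left[P-1+e^{-P}+e^J\left(1-(1+P)e^{-P}\right)\right].
\label{I}
\end{eqnarray}
Table~\ref{tab} lists the coefficients in the cases where they are explicit. The rest of this section proves (\ref{main}).

\begin{table}[tbp]
\centering
\begin{tabular}{lccc}
\br
Magnitude & Symbol & (Q), weak disorder & (T)\\
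\mr
Longitudinal velocity & $v_0$ & $F/\eta$ & $F/\eta$\\
Transverse diffusion & $D$ & $\Delta_{ip}/\eta F$, see (\ref{Dweak}) & $T/\eta$\\
Shift at the sides & $\delta$ & (\ref{delta0}) & (\ref{deltaT})\\
Bias of the base & $\beta$ & $1$ & $\tanh(U/2T)$\\
\br
\end{tabular}
\caption{Coefficients entering (\ref{main}). The value $\beta=1$ holds for every disorder strength allowed in case (Q).\label{tab}}
\end{table}

\subsection{An oblique side}

Let $\zeta$ be the downstream normal coordinate of an infinite side. By (A2) and (A3) the drift of $Y$ is $O(e^{-c|\zeta|})$. By (A4) its expected sum $\mu(\zeta)$ over all future steps is bounded and vanishes as $\zeta\to+\infty$.

If $Z$ is the normal component of a free step, (A2) shows that $e(\zeta)=\mu(\zeta)-\E\mu(\zeta+Z)$ is $O(e^{-c|\zeta|})$. Iteration gives
\[
\mu(\zeta)=\sum_{j\ge0}\E\,e(\zeta+Z_1+\cdots+Z_j).
\]
Stone's renewal theorem \cite{stone} applies when $Z$ has finite positive mean and an absolutely continuous component. It states that the renewal measure is a finite measure plus a bounded density tending to $1/\E Z$ at $+\infty$. In case (Q) this component is supplied by $\upsilon_j$, on steps that meet no defect. Hence $\mu(-\infty)$ exists. We define $-\delta$ as the sum of these limits for a left and a right side.

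\subsection{The base}

Consider an infinite base, which exerts the upward force $f(y)$. By comparison of scalar differential equations, the trajectory stays above the free trajectory with the same start and the same defects or noise. The comparison is made at equal $x$ in case (Q) and at equal $t$ in case (T). We need two facts.

Firstly, there is a function of zero drift such that
\begin{equation}
\psi(y)=y-\beta|y|+O(1).
\label{psi}
\end{equation}
In case (T) it is $\psi=(1+\beta)\int_0^ye^{u(s)/T}ds$, since $(1+\beta)e^{-U/T}=1-\beta$.

In case (Q) choose $y_*$ with $f(y_*)>f_{ip}$. This level cannot be crossed downwards. Write $\bar y=\min(y,y_*)$. The drift $d(y)$ of $\bar y$ is zero above $y_*$ and $O(e^{-c|y|})$ below it. For small $\gamma$ and large $K$, Jensen's inequality and (A2) show that the bounded function $e^{\gamma\bar y}$ has drift at least $ce^{\gamma y}$ on $y<-K$. Its drift vanishes above $y_*$.

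From any point of $[-K,y_*)$ the free trajectory, and hence the true one, passes $y_*$ within a bounded distance with probability at least $1/4$, by the central limit theorem. The mean number of visits to this interval is thus bounded. Summing the drift of $e^{\gamma\bar y}$ now bounds $\sum_j\E[e^{\gamma Y_j};Y_j<y_*]$ uniformly in the start. Therefore $\psi=2\bar y+2\sum_{j\ge0}\E_yd(Y_j)$ has zero drift and satisfies (\ref{psi}) with $\beta=1$.

Secondly, the vortex does not stick to the base. Uniformly in the start,
\begin{equation}
\E\sum_{j<n}e^{-c|Y_j|}=o(n).
\label{stick}
\end{equation}
Fix a large $K$. It suffices to count visits to $[-K,K]$ starting from that interval. We group the steps into blocks.
\begin{itemize}
\item From $|y|>K$ a block is a single step. The mean increment of $Y^+=\max(Y,0)$ is at least $-Ce^{-cK}$.
\item From $|y|\le K$ a \emph{long} block lasts until $x$ (case Q) or $t$ (case T) has advanced by $C_1K^2$. It has at most $CK^2$ steps. For a large constant $C_1$, comparison with the free trajectory shows that the mean increment of $Y^+$ is at least one.
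\end{itemize}
The drift of $Y^2$ is bounded, so $\E Y^+\le C(K+\sqrt n)$ at the first block end after step $n$. The mean number of long blocks is therefore at most $C(K+\sqrt n+ne^{-cK})$. Every visit belongs to a long block. The left side of (\ref{stick}) divided by $n$ thus has upper limit at most $CK^2e^{-cK}$, and $K$ is arbitrary.

\subsection{Passage through one cell}

Place the lines $x=na$ midway between triangles. A \emph{passage} runs from the first step with $X\ge na$ to the first with $X\ge(n+1)a$. We may assume that it starts within $L^{1/4}$ of the line. By (A1), the exceptions contribute less than any power of $1/L$ to the averages below. By (A1) and (A4), only a bounded number of edges is within reach, up to equally negligible events.

Let $y$ be the initial ordinate and $\Delta Y$ its increment, and put $\ell=\sqrt{2\kappa a}$, which is of order $\sqrt L$. Let $z$ and $z'$ be the signed distances from $y$ to the nearest base line and the nearest line of tips, in units of $\ell$. We use the weight $\nu(z)=1/(1+z^2)$.

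\emph{Moments.} By Burkholder's inequality, the maximum of the martingale part of $Y_j$ is $O(\ell)$ in every moment. The drift accumulated at sides and corners has bounded moments by (A4). The bases contribute an exponentially small drift except in strips of width $2\ell$ around the base lines. Applying these bounds to the portions of the path outside the strips gives
\begin{equation}
\E\max_j|Y_j-y|^k\le C_k\ell^k\qquad\mbox{for every }k.
\label{mom}
\end{equation}

\emph{Duration.} By (\ref{mom}), the vortex moves less than $L^{2/3}$ vertically with probability $1-o(1)$. Near a base it then sees the infinite base, except in a bounded number of intervals of $x$ of length $O(L^{2/3})$. So (A2), (A4) and (\ref{stick}) give
\begin{equation}
\E\sum_je^{-c\,{\rm dist}(\mathbf r_j,{\rm edges})}=o(L).
\label{edges}
\end{equation}
Since $t-X/v_0$ has zero drift in the free chain, the mean duration of a passage is $(a/v_0)(1+o(1))$.

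\emph{Away from the bases.} Uniformly in $y$,
\begin{eqnarray}
\E\,\Delta Y=-\delta\chi(y)+o(1)+O\!\left(\ell\nu(z)^{3/2}+\nu(z')\right),\label{m1}\\
\E\,\Delta Y^2=\ell^2\left[1+o(1)+O\!\left(\nu(z)^{3/2}\right)\right].\label{m2}
\end{eqnarray}
For $|z|\le1$ these follow from (\ref{mom}). Otherwise, stop the chain when $|Y_j-y|$ exceeds $|z|\ell/2$. By (\ref{mom}) this changes the two moments by $O(\ell|z|^{-3})$ and $O(\ell^2|z|^{-3})$. Until then the bases are negligible, and $Y$ is a martingale plus the drift accumulated at the sides. By (A2)--(A4) the variance of the martingale is $\sigma^2/m$ times the mean advance in $x$, up to $O(1)$. This proves (\ref{m2}), and also (\ref{m1}) when $|z'|\le1$.

If $|z'|>1$, stop also at $|Y_j-y|>|z'|\ell/2$. Every side met before stopping is at least $c\ell$ away from all other edges. By (A2) it is crossed, with probability $1-o(1)$, as an infinite side approached from far upstream. An unstopped passage crosses $\chi(y)$ sides of each kind. The accumulated drifts have bounded second moments, so their mean is $-\delta\chi(y)+o(1)+O(|z|^{-3}+|z'|^{-3})$. This proves (\ref{m1}).

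\emph{Near a base.} Let $|z|\le K$, with $K$ fixed. Take the base line at $y=0$ and the cell at $0\le x\le a$. The base occupies $\theta_1\le x/a\le\theta_2$, with $\theta_2-\theta_1=\phi$. Let $Y_{(\theta)}$ be the ordinate at the first step with $X\ge\theta a$. For fixed real $k$, consider
\[
M(x,y)=\cos(ky/\ell)\,e^{k^2x/2a}.
\]
It satisfies $m\,\partial_xM+\frac12\sigma^2\partial_y^2M=0$, so its free drift is $O(\ell^{-3})$. The sides add $O(1/\ell)$ in total. Because $M$ is even in $y$, we have $|\nabla M|\le C(1+|y|)/L$, and by (\ref{edges}) the base adds $o(1)$. Hence $\E\cos(kY_{(\theta)}/\ell)=e^{-k^2\theta/2}\cos kz+o(1)$.

This determines the limit law of $|Y_{(\theta)}|/\ell$. With (\ref{mom}) it gives, for every even continuous $\Psi$ of at most linear growth,
\begin{equation}
\E\,\Psi(Y_{(\theta)}/\ell)=\E\,\Psi(z+B_\theta)+o(1),
\label{even}
\end{equation}
uniformly for $|z|\le K$, where $B$ is a standard Brownian motion.

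By (A2) and (A4), the mean of $Y$ changes by $O(1)$ before $\theta_1$ and after $\theta_2$, while the mean of $\psi(Y)$ changes by $O(1)$ between them. Let $p_\theta$ be the density of $B_\theta$, so that $\partial_\theta\E|z+B_\theta|=p_\theta(z)$. Then (\ref{psi}) and (\ref{even}) yield
\begin{equation}
\E\,\Delta Y=\beta\ell\int_{\theta_1}^{\theta_2}p_\theta(z)\,d\theta+o(\ell).
\label{odd}
\end{equation}

\subsection{Long times}

Write $\mathcal DH$ for the mean increment of $H(y)$ in one passage. By the martingale law of large numbers, $H(y_n)/n$ and the average of $\mathcal DH$ over the first $n$ passages have the same limit points, almost surely, for all functions used below. In particular $\mathcal DH$ averages to zero if $H$ is bounded.

We first show that few passages start near the bases or tips. Let $\Lambda$ be even with $\Lambda''=\nu$. Extend
\[
G(y)=\ell\Lambda(y/\ell)-\Lambda'(b/2\ell)\,y^2/b,\qquad |y|\le b/2,
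\]
periodically. Then $G$ is $C^2$, with $|G'|\le C$ and $G''=\nu(z)/\ell-O(1/L)$. Taylor's formula gives
\[
\mathcal DG\ge-C|\E\Delta Y|+c\,\ell\nu(z)\,\E\min(\Delta Y^2/\ell^2,1)-C.
\]
For $|z|$ above a large constant, (\ref{mom}), (\ref{m1}) and (\ref{m2}) imply $\mathcal DG\ge c\,\ell\nu(z)-C$. For smaller $|z|$ the same bound follows from (\ref{even}) and the strict convexity of $\Lambda$. The same Taylor estimate applied to $G(y-h)$ gives the lower bound $c\,\ell\nu(z')-C-C\ell\nu(z)$, whose last term covers bounded $|z|$. Since $G$ is bounded, the upper long-run averages satisfy
\begin{equation}
\overline{\nu(z)}\le C/\ell,\qquad\overline{\nu(z')}\le C/\ell.
\label{occ}
\end{equation}

We now construct a function that advances at an almost constant rate. Define $S$ by
\[
S'(y)=\frac bI\int_y^{y+b}e^{\Phi(y)-\Phi(y')}dy'.
\]
Then $S(y)-y$ is periodic. Away from the base and tip lines, $S^{(k)}=O(L^{1-k})$ and
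\begin{equation}
\kappa aS''-\delta\chi S'=\omega,\qquad\omega=-\frac{\kappa ab}{I}\left(1-e^{J-P}\right).
\label{cell}
\end{equation}
The constant $\omega$ does not depend on $L$. At the tips $S'$ is continuous. At a base $S'(0^+)/S'(0^-)=e^{-J}$, so by (\ref{PJ})
\[
S(y)=S(0)+A\,(y-\phi\beta|y|)+O(y^2/L),
\]
with $A$ independent of $L$. For $|z|\le K$, (\ref{even}) and (\ref{odd}) therefore give
\begin{equation}
\mathcal DS=A\beta\ell\int_0^1\left[\mathbf 1_{[\theta_1,\theta_2]}(\theta)-\phi\right]p_\theta(z)\,d\theta+o(\ell).
\label{DS}
\end{equation}

The bracket has zero mean, because of the value chosen for $J$. Its Fourier series is $\sum_{k\ne0}c_ke^{2\pi ik\theta}$, with $|c_k|\le1/|k|$ and uniformly bounded partial sums. Let $q_k^2=-4\pi ik$ with ${\rm Re}\,q_k>0$, and $\Omega_k(z)=e^{-q_k|z|}/q_k$. Then $\frac12\Omega_k''+2\pi ik\,\Omega_k$ is minus the Dirac mass at zero, whence
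\[
\E\,\Omega_k(z+B_1)-\Omega_k(z)=-\int_0^1e^{2\pi ik\theta}p_\theta(z)\,d\theta.
\]
The sum $\Omega=\sum_{k\ne0}c_k\Omega_k$ converges uniformly. It is real, even and $O(e^{-|z|})$. Set
\[
H(y)=S(y)+A\beta\ell\,\Omega(z).
\]
For $|z|\le K$ the added term cancels (\ref{DS}), by (\ref{even}), so $\mathcal DH-\omega=o(\ell)$. For $|z|>K$ it contributes $O(\ell|z|^{-3})$, by (\ref{mom}). There we expand $S$ to second order and use (\ref{mom}), (\ref{m1}), (\ref{m2}) and (\ref{cell}) to find
\[
|\mathcal DH-\omega|\le o(1)+C\ell\nu(z)/K+C\nu(z').
\]
By (\ref{occ}), the average of $|\mathcal DH-\omega|$ over all passages is at most $o(1)+C/K$, and $K$ is arbitrary. As $H-y$ is bounded, the displacement per passage is $\omega+o(1)$. The time per passage is $(a/v_0)(1+o(1))$, and excursions within a passage are negligible by (\ref{mom}). Dividing gives (\ref{main}).

\section{Discussion: rectification mechanism}

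The solution separates the mechanism sketched in \cite{dinis} into two parts:
\begin{enumerate}
\item Both sides of a triangle push the vortex towards the base. Measured against diffusion, the effect of a whole row is $P$.
\item The base pushes it towards the tip. In case (Q) the vortex can move down only through the gaps between triangles. The resulting barrier $J=\ln[(1+\phi)/(1-\phi)]$ is purely geometrical.
\end{enumerate}
In the limits discussed below, $L\to\infty$ is taken first.

\emph{No fluctuations.} Let $T=0$ and $V_{ip}=0$. For a single vortex and $h<b$, a horizontal line in each channel is a trajectory. It cannot be crossed, so $v_y=0$.

A column is also locked if $F$, and then $L$, are large enough. It cannot cross upwards a horizontal line that avoids bases and tips. Take an interval $[y_1,y_2]$ in the base edge on which $f\ge f_0>0$. In one cell the column descends only at a bounded number of sides and corners, by a total $O(1/F)<(y_2-y_1)/2$. If it enters above the midpoint of the interval, it stays above $y_1$ and reaches $y_2$ somewhere along the long base. It then leaves above the midpoint again, so $v_y=0$.

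\emph{Weak disorder.} Multiply $V_{ip}$ by $\epsilon\to0$, keeping the same test boxes. The transverse part of a free step is $-F^{-1}\int\partial_yV_{ip}(x,0)\,dx+o(\epsilon)$ in mean square, by dominated convergence. Thus $2\kappa$ is, to leading order, the variance of this integral per unit length, and
\begin{equation}
D\simeq\frac{\Delta_{ip}}{\eta F},\qquad
\Delta_{ip}=\int_0^\infty\E\left[\partial_yV_{ip}(0,0)\,\partial_yV_{ip}(x,0)\right]dx.
\label{Dweak}
\end{equation}
This is the known shaking diffusion \cite{koshelev,kolton}. Isotropy makes $\Delta_{ip}>0$, so weak disorder satisfies the conditions of case (Q).

Without disorder the vortex enters a triangle with normal velocity $(F_n+f)/\eta$ and leaves with $(F_n-f)/\eta$, where $F_n=F\sin\alpha$. On both sides the transverse force is $-f\cos\alpha$. The shift is
\begin{equation}
\delta_0=2\cos\alpha\int\frac{F_nf(s)}{F_n^2-f(s)^2}\,ds>0.
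\label{delta0}
\end{equation}
If $\mu_0(\zeta)$ is the remaining displacement without disorder, the drift of $Y+\mu_0(\zeta)$ is both $O(\epsilon)$ and $O(e^{-c|\zeta|})$. By (A4), $\delta\to\delta_0$. Hence $P\to\infty$ and, for $g>0$, (\ref{I}) gives
\begin{equation}
v_y\simeq-\frac{2Db}{g^2}\simeq-\frac{2b\,\Delta_{ip}}{\eta Fg^2}.
\label{weak}
\end{equation}
The direction is the one found in \cite{dinis}. The depth and profile of the triangles have dropped out, because the slow process is diffusion across the channel. Since $I\ge g^2/2$, no choice of wells gives a leading-order speed above $2Db/g^2$ in this direction.

For the paraboloids of depth $V_{\rm def}$ used in \cite{dinis}, the transverse force integrated along a line at distance $p$ from the centre is $4V_{\rm def}\,p\,(r_d^2-p^2)^{1/2}/r_d^2$. Neglecting the cap and the rounding of the rim, $2\Delta_{ip}$ is $\rho$ times the integral of its square over $p$. This gives $\Delta_{ip}=\frac{32}{15}\rho V_{\rm def}^2r_d$.

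\emph{A column of vortices.} Suppose that $Nh/b$ is an integer. Then $\chi$ is constant, and $I$ is given by (\ref{I}) with $g=0$ and $h$ replaced by the period $b/N$. As $P\to\infty$, (\ref{main}) becomes $v_y\simeq-DPN/b$. Inserting (\ref{delta0}) with $f/N$ in place of $f$, we obtain
\begin{equation}
v_y\simeq-\frac{\phi}{\eta b}\int\frac{f(s)\,ds}{1-[f(s)/NF_n]^2}<-\frac{\phi U}{\eta b}.
\label{column}
\end{equation}
At strong drive the column needs disorder to move sideways at all, yet its speed does not contain the disorder strength. This parallels the ordered lattice with four vortices per cell in \cite{dinis}, whose signal appears only with intrinsic pinning.

\emph{Thermal noise.} In case (T) the normal coordinate at a side diffuses in a one-dimensional potential $W(\zeta)=u(\pm\zeta)-F_n\zeta$. The mean time spent per unit length is $(\eta/T)\int_0^\infty e^{[W(\zeta+r)-W(\zeta)]/T}dr$. We multiply by $f\cos\alpha/\eta$, integrate, and add the two sides. The factor $f(s+r)$ that appears for the exit may be replaced by $f(s)$, since their difference is $\partial_s[u(s)-u(s+r)]$ and contributes a total derivative. The result is
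\begin{equation}
\delta=\frac{2\cos\alpha}{T}\int_0^\infty\!dr\,e^{-F_nr/T}\int\!ds\,f(s)\cosh\frac{u(s)-u(s+r)}{T}.
\label{deltaT}
\end{equation}
Replacing the hyperbolic cosine by one gives $\delta>2U\cot\alpha/F$. With $\kappa=T/F$ and the strict convexity of ${\rm artanh}$ on $(0,1)$,
\begin{equation}
P>\frac{\phi U}{T}>2\,{\rm artanh}\left(\phi\tanh\frac{U}{2T}\right)=J.
\end{equation}
The thermal current therefore runs from tip to base for every temperature, every edge profile and every drive obeying (\ref{flow}).

\emph{Current reversal.} In case (Q), fix the disorder and make the edges thinner by replacing $u(s)$ with $\lambda u(s/\lambda)$, scaling the corners alike. The forces, $D$ and $J$ are unchanged. A side is crossed in a time $O(\lambda)$, so by Gronwall's inequality each step tends to the free step as $\lambda\to0$, uniformly in $\zeta$. The drift of $Y$ tends to zero and remains $O(e^{-c|\zeta|})$. By (A4), $\delta\to0$. Then $P\to0$ and $I\to b^2(1+e^J)/2$, so
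\begin{equation}
v_y\simeq+\frac{2\phi D}{b}.
\label{reverse}
\end{equation}
Now fix a small $\lambda$ and weaken the disorder. Equation (\ref{weak}) applies again and the current is negative. The current in such an array thus changes sign with the strength of the intrinsic pinning, and no temperature in the clean film reproduces the reversed sign. The reason is that a bounded random force never overcomes the base, however shallow the well. Unlike the reversal with vortex density found in \cite{reichhardt}, this one occurs for a single vortex.

\emph{Range of validity.} Mirror symmetry makes $v_y$ even in $F$. In the adiabatic approximation, (\ref{main}) is therefore also the response to a square-wave drive. A sinusoidal drive passes through small forces that violate (\ref{flow}), and these are not covered. Neither are deformable vortex lattices, nor disorder and thermal noise acting together.

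The limit also requires $\ell$ to be large compared with $w$ and $r_d$. For the parameters of \cite{dinis} and $F=1$~pN, (\ref{Dweak}) gives the estimate $\ell\approx0.03~\mu$m, against $r_d=0.09~\mu$m. Those samples lie outside the asymptotic regime, and our comparisons with them are qualitative.

\section{Conclusions}

We have obtained the transverse ratchet velocity in an array of large triangular wells in closed form, both for quenched disorder and for thermal noise. The solution proves, in this limit, that intrinsic pinning alone produces a current where the clean film at zero temperature has none, and it fixes the sign through the comparison of $P$ with $J$. It also predicts a speed independent of the well depth for one vortex, a speed independent of the disorder strength for a rigid column, and a current reversal that thermal noise cannot produce.

\end{document}
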